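\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\Ad}{Ad}

\def\i{^{-1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\e{\epsilon}
\def\s{\sigma}
\def\k{\kappa}
\def\l{\lambda}
\def\G{\Gamma}
\def\La{\Lambda}
\def\bS{\mathbb S}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\ca{\mathcal A}
\def\ch{\mathcal H}
\def\co{\mathcal O}
\def\cR{\mathcal R}
\def\tW{\tilde W}
\def\tw{{\tilde w}}
\def\tx{{\tilde x}}
\def\subset{\subseteq}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

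\begin{document}

\title[]{Dimensions of affine Deligne-Lusztig varieties for Kac-Moody groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine Deligne-Lusztig varieties, Kac-Moody groups, Iwahori-Hecke algebras}
\subjclass[2020]{20G44, 20G25, 20C08}

\begin{abstract}
This paper studies Iwahori-level affine Deligne-Lusztig varieties $X_\tw(b)$ for a split Kac-Moody group over $\FF_q((\e))$ with arbitrary generalized Cartan matrix. The translation part of $\tw$ and the Newton point of $b$ lie in the interior of the Tits cone, and dimension is measured by counting points. We express $\dim X_\tw(b)$ through the degree of an explicit trace on the Iwahori-Hecke algebra and bound it by the virtual dimension. We then prove the nonemptiness criterion and the dimension formula of G\"ortz, Haines, Kottwitz and Reuman for all shrunken $\tw$ and all $b$ below an explicit bound. In finite type these statements are theorems of He. In affine type they concern the double affine flag variety.
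\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} This paper concerns the nonemptiness and the dimension of affine Deligne-Lusztig varieties for Kac-Moody groups over a local field.

We first recall the reductive case. Let $G$ be a split reductive group over $\FF_q$, let $L=\bar \FF_q((\e))$, and let $\s$ be the Frobenius automorphism. Let $I \subset G(L)$ be the standard Iwahori subgroup and $\tW=Y \rtimes W$ the extended affine Weyl group. Rapoport \cite{Ra} attached to $\tw \in \tW$ and $b \in G(L)$ the variety
$$X_\tw(b)=\{g I \in G(L)/I;\ g\i b \s(g) \in I \dot \tw I\}.$$
Write $\tw=x t^\mu y$ with $\mu$ dominant, $x, y \in W$ and $y$ as short as possible, and set $\eta(\tw)=y x$. Let $\nu_b$ be the Newton point of $b$ and $\defect(b)$ its defect. The {\it virtual dimension} is
$$d_\tw(b)=\tfrac12\bigl(\ell(\tw)+\ell(\eta(\tw))-\defect(b)\bigr)-\<\rho, \nu_b\>.$$

In \cite{He1}, He computed $\dim X_\tw(b)$ from the degrees of class polynomials and showed that it is at most $d_\tw(b)$. He also proved the conjecture of G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR2}: equality holds if $b$ is basic with the same Kottwitz point as $\tw$, the element $\tw$ is shrunken, and $\eta(\tw)$ has full support.

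\subsection{} The nonemptiness pattern for basic $b$ was determined in \cite{GHN}. Non-basic $b$ were treated in \cite{MST}, \cite{MV} and \cite{Sch}, and in \cite{He3} the equality $\dim X_\tw(b)=d_\tw(b)$ was extended to all $b$ with $\nu_b$ sufficiently far below $\mu$. In all these works the root system of $G$ is finite.

He and Schremmer \cite{HS} recently proved a ``dimension=degree'' theorem for $b=1$ in Kac-Moody groups over {\it finite} fields. There $\tW$ is replaced by a Coxeter group, whose elements need not have a translation part, so the formula for $d_\tw(b)$ no longer makes sense.

We consider instead Kac-Moody groups over {\it local} fields. Then $\tW=Y \rtimes W$ with $W$ infinite. The Iwahori-Hecke algebra was constructed in \cite{BKP} and \cite{BPGR}, and a length function in \cite{Mu} and \cite{MO}. Every term of $d_\tw(b)$ thus keeps its meaning.

\subsection{} Let $G$ be a split Kac-Moody group, not necessarily symmetrizable. Let $\tw=x t^\mu y$ and $b$ be such that $\mu$ and $\nu_b$ have finite stabilizers in $W$. Section 1 gives the precise definitions. We prove the following.

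(1) We have $\dim X_\tw(b)=\frac12(\ell(\tw)+\deg \La_b(T_\tw))-\<\rho, \nu_b\>$, where $\La_b$ is a trace given by an explicit sum over $W$ (Proposition \ref{explicit} and Theorem \ref{dimdeg}).

(2) We have $\dim X_\tw(b) \le d_\tw(b)$. If $X_\tw(b) \neq \emptyset$, then $\k(b)=\k(\tw)$ and $\mu-\nu_b$ is a nonnegative combination of the simple coroots in the support of $\eta(\tw)$ (Theorem \ref{upper}).

(3) Let $\varrho$ be the sum of the fundamental coweights over the left descents of $y$, and let $\mu^\flat$ be the dominant conjugate of $\mu-\varrho+\eta(\tw)\i \varrho$. If $\tw$ is shrunken and $\nu_b \le \mu^\flat$, then the necessary condition in (2) is sufficient, and when it holds,
$$\dim X_\tw(b)=d_\tw(b).$$
This is Theorem \ref{main}.

If $W$ is finite and $b$ is basic with $\k(b)=\k(\tw)$, then $\nu_b \le \mu^\flat$ is automatic. So (3) contains the conjecture proved in \cite{He1}. If $G$ is of affine type, then infinitely many $b$ satisfy $\k(b)=\k(\tw)$ and $\nu_b \le \mu$, and (3) applies to all but finitely many of them.

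\subsection{} The method of \cite{He1} is an induction on length, which conjugates by simple affine reflections until it reaches a minimal length element. When $W$ is infinite, $\tW$ is not an extended Coxeter group and the length is unbounded below. Also $\nu_b$ is never central, so there is no basic case to start from.

We therefore proceed differently. In Section 3 we fiber $X_\tw(b)$ over affine Deligne-Lusztig varieties of the Levi subgroup centralizing $\nu_b$, which is reductive. This follows the idea of \cite{GHKR1} and \cite{GHKR2}. In Sections 4 and 5 we assemble the fibers into $\La_b$, an alternating sum of truncated traces of induced modules of infinite rank. Its definition is modelled on Clozel's formula for compact traces \cite{Cl}, and its main vanishing property on that of Arthur's truncation operator \cite{Ar}. Section 6 gives the upper bound.

The lower bound, in Section 7, follows the scheme
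$$\{\text{shrunken elements}\} \rightsquigarrow \{a t^\mu;\ a \in W\} \rightsquigarrow \{\text{elements of Coxeter type}\}.$$
The two arrows adapt \cite[Propositions 11.5 and 11.6]{He1}; see also \cite{GH} and \cite{He3}. The last step of \cite{He1}, from Coxeter type to minimal length, has no analogue here. We replace it by an exact evaluation of $\La_b$, in which the sum over $W$ collapses to one term.

\subsection{} We point out the limits of these results. We do not put a scheme structure on $X_\tw(b)$. Its dimension is defined by the growth of its numbers of $\FF_{q^n}$-points, which gives the usual dimension in finite type. We treat only split groups. For pairs $(\tw, b)$ outside the range of Theorem \ref{main} we obtain (1) and (2), but no closed formula.

\section{Group-theoretic data}

\subsection{}\label{roots} Fix a generalized Cartan matrix indexed by a finite set $\bS$. We realize it by a lattice $Y$, linearly independent simple coroots $\a_i^\vee \in Y$ and linearly independent simple roots $\a_i \in Y^*$. As for adjoint groups, we assume that $Y$ contains fundamental coweights $\varpi_i^\vee$. Let $W$ be the Weyl group and $\Delta=\Delta^+ \sqcup \Delta^-$ the set of all roots, real and imaginary \cite{Kac}. Fix $\rho \in Y^*_\QQ$ with $\<\rho, \a_i^\vee\>=1$ for all $i$.

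For $K \subset \bS$ we have the subgroup $W_K$, the roots $\Delta_K$, the coroot lattice $Q_K$, and the sets $W^K$ and ${}^K W$ of minimal representatives for $W/W_K$ and $W_K \backslash W$. Set $Q=Q_\bS$. We call $K$ {\it spherical} if $W_K$ is finite. In that case $\rho_K$ denotes the half sum of the positive roots in $\Delta_K$.

We write $\l \le \l'$ if $\l'-\l$ is a nonnegative rational combination of simple coroots. The support $\supp$ of such a combination, or of an element of $W$, is the set of $i \in \bS$ occurring in it. For dominant $\mu \in Y_\QQ$, let $J_\mu=\{i;\ \<\a_i, \mu\>=0\}$. Then $u \mu \le \mu$ for all $u \in W$, and $\supp(\mu-u \mu) \subset J_\mu$ only if $u \in W_{J_\mu}$.

\subsection{} Let $Y^+$ be the set of $W$-conjugates of dominant elements of $Y$. These are the lattice points of the Tits cone, which is convex. Let $Y^\circ \subset Y^+$ consist of the elements with finite stabilizer. For $\l \in Y$, let $C(\l)$ be the intersection of $\l+Q$ with the convex hull of $W \l$.

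\begin{lem}\label{cone}
(1) If $\mu_1, \mu_2 \in Y$ are dominant and $\mu_1+\mu_2 \in Y^\circ$, then $C(\mu_1)+C(\mu_2) \subset Y^\circ$.

(2) Let $\mu \in Y^\circ$ be dominant, $K$ spherical and $r \in \NN$. Only finitely many $u \in W$ have the property that the coefficients of $\mu-u \mu$ outside $K$ sum to at most $r$.
\end{lem}

Proof. (1) A subset $K$ is spherical if and only if $\Delta_K$ contains no imaginary root. So $\l \in Y^+$ lies in $Y^\circ$ if and only if $\<\beta, \l\>>0$ for all positive imaginary roots $\beta$. The orbit $W \beta$ has a least element $\beta_0$, which is a positive root \cite[Chapter 5]{Kac}. On $C(\mu_1)+C(\mu_2)$ the root $\beta$ is at least $\<\beta_0, \mu_1+\mu_2\>>0$.

(2) As $W_K$ is finite, we may assume that $u \mu$ is dominant for $K$. Then $\<\rho_K, u \mu\> \ge 0$ bounds the remaining coefficients. Finally, the stabilizer of $\mu$ is finite. \qed

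\subsection{}\label{standard} Let $\tW=Y \rtimes W$, and let $\tW^+ \supseteq \tW^\circ$ be the sets of $t^\l u$ with $\l \in Y^+$ and $\l \in Y^\circ$ respectively. Each $\tw \in \tW^+$ has a unique {\it standard form} $x t^\mu y$, with $\mu$ dominant, $x \in W$ and $y \in {}^{J_\mu} W$. Set
$$\ell(\tw)=\ell(x)+\<2 \rho, \mu\>-\ell(y), \qquad \eta(\tw)=y x, \qquad \k(\tw)=\mu+Q.$$

Let $\varrho=\sum_{s_i y<y} \varpi_i^\vee$. Then $\mu-\varrho$ is dominant. We denote by $\mu^\flat$ the dominant conjugate of $\mu-\varrho+\eta(\tw)\i \varrho$. Clearly $\mu^\flat \le \mu$ and $\mu^\flat \in \mu+Q$.

We call $\tw$ {\it shrunken} if $x s_i<x$ for all $i \in J_{\mu-\varrho}$. This says that the alcove of $\tw$ lies in none of the strips $0<\a<1$, for $\a$ a positive real root. For finite $W$ it describes the lowest two-sided cell. Descent sets are spherical and $J_\mu \subset J_{\mu-\varrho}$, so shrunken elements lie in $\tW^\circ$.

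For spherical $K$, the group $\tW_K=Y \rtimes W_K$ is an extended affine Weyl group. Its elements have standard forms relative to $K$, and $\ell_K$ denotes its usual length function.

\subsection{} Let $E=\FF_{q^n}((\e))$, with valuation ring $\mathfrak o$, and let $\s$ raise the coefficients of a Laurent series to the $q$-th power. All groups below are groups of $E$-points. Let $G$ be the minimal Kac-Moody group, with torus $T$, real root groups $U_\a$ and unipotent subgroups $U^\pm$. We represent $\tx=t^\l u \in \tW$ by a $\s$-fixed element $\dot \tx=\e^\l \dot u$.

We use the following facts from \cite[\S\S3--5]{Ro}; see also \cite{GR} and \cite[Chapter 8]{Ma}.

(G1) The group $U^\pm$ embeds in a pro-unipotent group $\hat U^\pm$. For any fixed order of the factors, the elements of $\hat U^\pm$ are uniquely products of exponentials, with coordinates in the root spaces $\mathfrak g_\a \otimes E$, $\a \in \Delta^\pm$. The negative Mathieu-Rousseau completion $\hat G$ satisfies $\hat G=\hat U^- G$ and $\hat U^- \cap G=U^-$.

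(G2) Let $K$ be spherical and $M_K$ the corresponding reductive Levi subgroup. Then $\hat U^\pm=(U^\pm \cap M_K) \ltimes \hat N^\pm_K$, the group $M_K$ normalizes $\hat N_K^\pm$, and $M_K \hat N^-_K$ meets $G \cap \hat N^+_K$ trivially. The height outside $K$ defines a central filtration $\hat N^-_K(r)$, for which $\hat N^-_K$ is complete. Its graded pieces are finite-dimensional $M_K$-modules with weights in $\Delta^--\Delta_K$.

(G3) For $\tx=t^\l u$, let $k_\tx(\a)=\<\a, \l\>+1$ if $u\i \a>0$, and $k_\tx(\a)=\<\a, \l\>$ otherwise. The elements whose $\a$-coordinates have valuation at least $k_\tx(\a)$ form a subgroup $\hat U^\pm_\tx$ of $\hat U^\pm$. Conjugation by $\dot s_i$ carries $\hat U^-_\tx \cap \hat N^-_{\{i\}}$ onto $\hat U^-_{s_i \tx} \cap \hat N^-_{\{i\}}$. The Iwahori subgroup $I \subset G$, which is the fixator of the base alcove of the masure, satisfies
$$I_\tx:=\dot \tx I \dot \tx\i=(G \cap \hat U^-_\tx)\, T(\mathfrak o)\, (G \cap \hat U^+_\tx).$$
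This group is generated by $G \cap \hat U^-_\tx$, $T(\mathfrak o)$ and the groups $U_\a \cap I_\tx$.

(G4) We have the Iwasawa decomposition $G=\sqcup_{\tx \in \tW} U^- \dot \tx I$.

\begin{lem}\label{hat}
The set $\hat I=\hat U^-_1 I$ is a group, $\hat I \cap G=I$, and $\dot \tx \hat I \dot \tx\i=\hat U^-_\tx I_\tx$. Moreover $\hat G=\sqcup_\tx \hat U^- \dot \tx \hat I$, and $\hat I \dot \tw \hat I=I \dot \tw \hat I$ for $\tw \in \tW^+$.
\end{lem}

Proof. Set $\hat I_\tx=\hat U^-_\tx I_\tx$. This equals $(\hat U^-_\tx \cap \hat N^-_{\{i\}}) I_\tx$, so $\dot s_i \hat I_\tx \dot s_i\i=\hat I_{s_i \tx}$. The same holds for translations, whence $\hat I_\tx=\dot \tx \hat I \dot \tx\i$. The set $\hat I_\tx$ is stable under left multiplication by $\hat U^-_\tx$ and $T(\mathfrak o)$. Every real root is conjugate to a negative one, so it is also stable under all $U_\a \cap I_\tx$. By (G3) it is a group, and $\hat I \cap G=I$. Since $\hat U^- \dot \tx \hat I=\hat U^- \dot \tx I$, the decomposition of $\hat G$ follows from (G1) and (G4).

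Let $\tw \in \tW^+$. Then $k_\tw(\a) \le 0=k_1(\a)$ for all $\a \in \Delta^-$, apart from finitely many real roots. Placing these roots first in (G1), we get $\hat U^-_1 \subset I \hat U^-_\tw$. Hence $\hat I \dot \tw \hat I=I \hat U^-_1 \dot \tw \hat I=I \dot \tw \hat I$. \qed

\subsection{}\label{b} Let $J$ be spherical and let $\tau \in \tW_J$ have length $0$. Its translation part defines a coset $\G \in Y/Q_J$. All $\l \in \G$ have the same $W_J$-average $\nu$, and we write
$$\l-\nu=\sum_{j \in J} c_j(\l) \a_j^\vee \qquad (\l \in \G).$$
Let $B(G)^\circ$ be the set of elements $b=\dot \tau$ for which $\nu$ is dominant and $J_\nu=J$. Set $\nu_b=\nu$ and $\k(b)=\G+Q$. If $G$ is reductive, these elements represent all the $\s$-conjugacy classes of $G(L)$.

Let $\defect(b)$ be the defect of $b$ in $M_J$. By Kottwitz's formula \cite[Theorem 1.9.2]{Ko}, for any $\l \in \G$,
\[\tag{a} \defect(b)=2 \sum_{j \in J} \bigl(\lceil c_j(\l) \rceil-c_j(\l)\bigr).\]

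From now on we fix $b \in B(G)^\circ$, and with it $J$, $\G$ and $\nu$. We write $M=M_J$, $\hat N=\hat N^-_J$ and $I_M=I \cap M$.

\begin{defn}
For $\tw \in \tW^\circ$, let
$$X_\tw(b)(\FF_{q^n})=\{g \hat I \in \hat G/\hat I;\ g\i b \s(g) \in \hat I \dot \tw \hat I\}.$$
We say that $X_\tw(b)$ is empty if these sets are empty for all $n$. We set
$$\dim X_\tw(b)=\sup_{\tx \in \tW}\ \limsup_{n \to \infty}\ \log_{q^n} \sharp \bigl(X_\tw(b)(\FF_{q^n}) \cap \hat N I_M \dot \tx \hat I/\hat I\bigr).$$
\end{defn}

These intersections are finite by Proposition \ref{levi}. For reductive $G$ they are the sets of rational points of the strata used in \cite[\S11]{GHKR2}, so the Lang-Weil estimates show that we recover the usual dimension. The empty variety has dimension $-\infty$, and $\deg 0=-\infty$.

\section{Hecke algebras}

\subsection{}\label{BL} Let $h=v-v\i$. We order the field $\QQ((v\i))$ by calling an element positive if its leading coefficient is positive. Thus $0 \le p \le p'$ implies $\deg p \le \deg p'$.

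Let $\ca$ be the localization of the group algebra $\QQ(v)[Y]$ at all $1-e^{-\beta}$, for $\beta$ a real coroot. In $\ca \rtimes W$, set
$$\Phi_i=\Bigl(v-\frac{h}{1-e^{-\a_i^\vee}}\Bigr) s_i, \qquad T_i=\frac{h}{1-e^{-\a_i^\vee}}+\Phi_i.$$
The Demazure-Lusztig elements $T_i$ satisfy the braid relations \cite{Lu}, and
\[\tag{a} T_i^2=h T_i+1, \qquad T_i \phi-s_i(\phi) T_i=h \frac{\phi-s_i(\phi)}{1-e^{-\a_i^\vee}} \quad (\phi \in \ca).\]
They generate over $\ZZ[h]$ the Hecke algebra $H_W$, with basis $T_u$, $u \in W$. Set $\bar T_u=(T_{u\i})\i$, so that $\bar T_i=T_i-h$.

Let $\ch$ be the $\ZZ[h]$-algebra generated by $H_W$ and the $e^\l$. It has bases $\{T_u e^\l\}$ and $\{e^\l T_u\}$, and $\ch/h \ch=\ZZ[\tW]$. By (a), only exponents in $C(\l)$ occur in $H_W e^\l H_W$. Let $\ch^+$ and $\ch^\circ$ be the spans of the $T_u e^\l$ with $\l \in Y^+$ and $\l \in Y^\circ$ respectively. Both are $H_W$-bimodules.

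\subsection{}\label{R} For $f \in \ch$, let $R(f) \in \ca$ be the coefficient of $1 \in W$. We always expand $(1-e^{-\beta})\i$ as $\sum_{m \ge 0} e^{-m \beta}$ if $\beta>0$, and as $-\sum_{m \ge 1} e^{m \beta}$ if $\beta<0$. For $u \in W$ this gives an expansion
$$u(R(f))=\sum_{\l \in Y} R_{u, \l}(f) e^\l.$$
For $a \in W$, the element $R(T_a)$ is a polynomial in the $(1-e^{-\beta})\i$ with $\beta \in Q_{\supp(a)}$. Hence

(a) if $R_{u, \l}(T_a) \neq 0$, then $\l \le 0$ and $u\i \l \in Q_{\supp(a)}$.

\subsection{} For $\tw=x t^\mu y \in \tW^+$ in standard form, set $T_\tw=T_x e^\mu \bar T_y$.

\begin{lem}
The $T_\tw$ with $\tw \in \tW^+$ (resp.\ $\tw \in \tW^\circ$) form a $\ZZ[h]$-basis of $\ch^+$ (resp.\ $\ch^\circ$).
\end{lem}

Proof. (Compare \cite{Mu}.) They are independent, since they are so modulo $h$. Those with a given $\mu$ span $H_W e^\mu H_W$. If $\<\a_i, \l\>=-m<0$, then $e^\l T_i=T_i e^{s_i \l}-h \sum_{k=1}^m e^{\l+k \a_i^\vee}$. By induction on the height of $\mu-\l$, the span therefore contains $e^\l$ for all $\l \in C(\mu)$. \qed

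\

The next result combines the Iwahori-Matsumoto and Bernstein-Lusztig relations proved in \cite{BPGR}. For affine type see also \cite{BKP} and \cite{Mu}. Our conventions are those of \cite{He1}; they differ from those of \cite{BPGR} by the Chevalley involution.

\begin{thm}\label{conv}
Let $\tw_1, \tw_2, \tw_3 \in \tW^+$, and let $p \in \ZZ[h]$ be the coefficient of $T_{\tw_3}$ in $T_{\tw_1} T_{\tw_2}$. Then the number of cosets $g I \subset I \dot \tw_1 I$ with $g\i \dot \tw_3 \in I \dot \tw_2 I$ is the value of $v^{\ell(\tw_1)+\ell(\tw_2)-\ell(\tw_3)} p$ at $v=q^{n/2}$.
\end{thm}

\subsection{}\label{pos} In particular, all structure constants are $\ge 0$. For $f, f' \in \ch^+$ we write $f \succeq f'$ if all the coefficients of $f-f'$ in the basis $T_\tw$ are $\ge 0$. This relation is preserved by multiplication by any $T_\tw$. Let $*$ be the Demazure product on $W$, so that $\supp(x*y)=\supp(x) \cup \supp(y)$. We have
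\[\tag{a} T_{\tw_1} T_{\tw_2} \succeq T_{\tw_1 \tw_2}, \qquad T_x T_y \succeq h^{\ell(x)+\ell(y)-\ell(x*y)} T_{x*y} \quad (x, y \in W).\]
For the first relation, the coefficient in question is $1$ modulo $h$. So it is a positive element of $\ZZ[h]$, and hence $\ge 1$. The second follows by induction on $\ell(y)$.

\subsection{}\label{levialg} Let $K$ be spherical. The $e^\l$ and the $T_i$ for $i \in K$ generate the affine Hecke algebra $\ch_K$ of $M_K$. Its standard basis consists of the $T^K_z=T_x e^\mu \bar T_y$, for $z=x t^\mu y \in \tW_K$ in standard form relative to $K$. The products $T_u T^K_z$, with $u \in W^K$ and $z \in \tW_K$, form a basis of $\ch$.

Let $\zeta \in Y$ be dominant with $J_\zeta=K$. Then $e^\zeta$ is central in $\ch_K$. For $m \gg 0$, the standard form of $u z t^{m \zeta}$ is $(u x) t^{\mu+m \zeta} y$. Therefore
\[\tag{a} \begin{gathered} T_u T^K_z e^{m \zeta}=T_{u z t^{m \zeta}}, \\ \ell(u z t^{m \zeta})=\ell(u)+\ell_K(z)+\<2 \rho-2 \rho_K, \mu+m \zeta\>. \end{gathered}\]
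Multiplying on the right by $e^{m \zeta}$, we deduce:

(b) For $\tw \in \tW^+$, the matrix entries of left multiplication by $T_\tw$ in the basis $T_u T^K_z$ are structure constants of $\ch^+$. In particular they are $\ge 0$.

\subsection{} We need the following results for the reductive group $M$, in which $b$ is basic. They are \cite[\S2, Theorem 6.1 and Corollary 10.4]{He1}. Part (1) comes from \cite{HN1}. See \cite[\S2]{He2} for groups that are not adjoint.

\begin{thm}\label{reductive}
(1) Each conjugacy class $\co$ of $\tW_J$ has a minimal length element $z_\co=z_1 z_2$ of the following form. The element $z_1$ lies in a finite standard parabolic subgroup of the affine Weyl group. The element $z_2$ permutes the simple affine roots of that subgroup, and $\ell_J(z_2^k)=k \ell_J(z_2)$ for all $k \ge 0$. Modulo commutators, $T^J_z \equiv \sum_\co f_{z, \co} T^J_{z_\co}$ with $f_{z, \co} \in \NN[h]$.

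(2) Let $F_z=\sum f_{z, \co} v^{\ell_J(z_\co)}$, summed over the classes $\co \subset t^\G W_J$ with Newton point $\nu$. Then $2 \dim X^M_z(b)=\ell_J(z)+\deg F_z$.

(3) If $z=x t^\mu y$ is in standard form relative to $J$, then $\deg F_z \le \ell(y x)-\defect(b)$.
\end{thm}

\section{Reduction to a Levi subgroup}

By Lemma \ref{hat} and the Iwasawa decomposition of $M$, we have $\hat G=\sqcup_{u \in W^J} M \hat N \dot u\i \hat I$. By (G2) and (G3), the stabilizer of $\dot u\i \hat I$ in $M \hat N$ is $I_M N_u$, where $N_u=\hat N \cap \hat U^-_{u\i}$. So there is a projection
$$\pi_u: M \hat N \dot u\i \hat I/\hat I \to M/I_M$$
with fibers $\hat N/N_u$. The orbits $\hat N I_M \dot \tx \hat I/\hat I$ are the inverse images of the Schubert cells under these projections.

Fix $\tw \in \tW^\circ$. For $u \in W^J$ and $z \in \tW_J$, let $p_{u, z} \ge 0$ be the coefficient of $T_u T^J_z$ in $T_\tw T_u$.

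\begin{prop}\label{levi}
Let $g_0 I_M \in X^M_z(b)(\FF_{q^n})$. The number of points of $X_\tw(b)(\FF_{q^n})$ in $\pi_u\i(g_0 I_M)$ is the value at $v=q^{n/2}$ of
$$v^{\ell(\tw)-\ell_J(z)-\<2 \rho, \nu\>} p_{u, z}.$$
\end{prop}

Proof. Let $b'=g_0\i b \s(g_0) \in I_M \dot z I_M$, and note that $z \in t^\G W_J$. Set
$$Z=\{g \in \hat N;\ b' g \dot u\i \in \dot u\i \hat I \dot \tw \hat I\}, \qquad \psi(g)=(b')\i g\i b' \s(g).$$
For $g \in \hat N$, the point $g_0 g \dot u\i \hat I$ lies in $X_\tw(b)$ if and only if $\psi(g) \in Z$. Both $Z$ and $\psi\i(Z)$ are stable under right multiplication by $N_u$. We first prove that

(a) $\sharp(\psi\i(Z)/N_u)=\sharp(Z/N_u)$.

On a graded piece of $\hat N$, the map $\psi$ induces $\s \circ (1-(\Ad(b') \s)\i)$. The slopes of $\Ad(b') \s$ there are numbers $\<\a, \nu\>$ with $\a \in \Delta^--\Delta_J$. They are negative, so $(\Ad(b') \s)\i$ is topologically nilpotent. The induced map is therefore an $\FF_q((\e))$-linear bijection that preserves Haar measure.

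In the locally compact group $\hat N/\hat N(r)$ we have $\psi(g g')=\psi(g) \psi(g')$ for $g'$ in the last graded piece, which is central. By induction on $r$ and Fubini's theorem, $\psi$ is a measure preserving bijection of $\hat N/\hat N(r)$. So $\psi$ is bijective on $\hat N$, and the images of $Z$ and $\psi\i(Z)$ in $\hat N/\hat N(r)$ have the same measure. The image of $N_u$ is compact and open. Hence $Z$ and $\psi\i(Z)$ have images of the same cardinality in $\hat N/\hat N(r) N_u$. Since $\cap_r \hat N(r) N_u=N_u$, letting $r \to \infty$ proves (a).

Now $Z/N_u$ is the intersection of $\pi_u\i(b' I_M)$ with the $I_M$-stable set $\dot u\i \hat I \dot \tw \hat I/\hat I$. The $I_M$-orbit of $b' I_M$ has $q^{n \ell_J(z)}$ elements. Put $\tx=z u\i$. By Lemma \ref{hat}, $\hat I \dot \tw \hat I/\hat I=I \dot \tw I/I$ and $\hat N I_M \dot \tx \hat I=\hat N I_M \dot \tx I$. Thus
\[\tag{b} q^{n \ell_J(z)} \sharp(Z/N_u)=\sharp \bigl(\dot u\i I \dot \tw I \cap (G \cap \hat N) I_M \dot \tx I\bigr)/I.\]

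Let $\zeta \in Y$ be dominant with $J_\zeta=J$, and let $I_m=\e^{m \zeta} I \e^{-m \zeta}$. By (G2) and (G3), $I_m=(I_m \cap \hat N) I_M (I_m \cap \hat N^+_J)$. For any $\l \in Y$ and $m \gg 0$, the element $m \zeta-\l$ is $W_J$-conjugate to a dominant element with stabilizer in $W_J$. So it is positive on $\Delta^+-\Delta_J$.

This has two consequences. First, $I_m \cap \hat N^+_J \subset I_\tx$ for $m \gg 0$. Second, the groups $I_m \cap \hat N$ increase to $G \cap \hat N$, because each element of $U^-$ lies in some $I_{t^\l}$. Hence the right side of (b) is the limit of the numbers $\sharp(\dot u\i I \dot \tw I \cap I_m \dot \tx I)/I$.

We have $g \in I_m \dot \tx I$ if and only if $g\i \e^{m \zeta} \in I \dot u \dot z\i \e^{m \zeta} I$. So these numbers are given by Theorem \ref{conv}, for the triple $(\tw, u z\i t^{m \zeta}, u t^{m \zeta})$. By \S\ref{levialg} (a), the exponent of $v$ is $\ell(\tw)+\ell_J(z)-\<2 \rho, \nu\>$, and the structure constant is the coefficient of $T_u T^J_1$ in $T_\tw T_u T^J_{z\i}$. This coefficient is $p_{u, z}$, because $T^J_1$ has coefficient $\delta_{z', z}$ in $T^J_{z'} T^J_{z\i}$. The proposition follows from (a) and (b). \qed

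\section{A truncated trace}

\subsection{} Let $K \subset J$, and write $[\l]$ for the class of $\l$ in $Y/Q_K$. Let $\cR$ be the ring of formal sums of such classes, with coefficients in $\QQ((v\i))$, supported in a finite union of sets $[\l-\sum_i \NN \a_i^\vee]$. Let $\cR_0$ be the subring of power series in the $[-\a_i^\vee]$, $i \notin K$. It is a local domain, and $\cR$ is torsion free over it. We denote its maximal ideal by $\mathfrak m$. Set
$$\chi_K(e^\l)=v^{\<2 \rho_J, \l\>} [\l], \qquad \chi_K(T_i)=v \quad (i \in K).$$
For every real coroot $\beta$, the element $\chi_K(1-e^{-\beta})$ has an inverse in $\cR_0$. It is obtained by applying $\chi_K$ termwise to the expansion in \S\ref{R}. Since $h/(1-v^{-2})=v$, the relations \S\ref{BL} (a) show that $\chi_K$ extends to a ring homomorphism $\ca \ch_K \to \cR$.

The induced module $V=\ca \ch \otimes_{\ca \ch_K} \cR$ is free over $\cR$, with basis $T_u \otimes 1$ for $u \in W^K$. Let $\tr_K(f)$ be the sum of the diagonal entries of $f$ in this basis.

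\begin{lem}\label{trace}
Let $f \in \ch^\circ$. Each $[\l]$ occurs in only finitely many diagonal entries of $f$. Moreover $\tr_K(T_i f)=\tr_K(f T_i)$ for all $i \in \bS$, and
$$\tr_K(f)=\sum_{u \in {}^K W} \chi_K\bigl(u(R(f))\bigr).$$
\end{lem}

Proof. For $u \in W^K$ choose a reduced word $s_{i_1} \cdots s_{i_r}$, and set $\xi_u=\Phi_{i_1} \cdots \Phi_{i_r} \otimes 1$. Then $\phi \xi_u=\chi_K(u\i(\phi)) \xi_u$ for $\phi \in \ca$. By induction on $r$, the difference $\xi_u-T_u \otimes 1$ is an $\cR_0$-combination of the $T_{u'} \otimes 1$ with $\ell(u')<\ell(u)$. So the $\xi_u$ and the $T_u \otimes 1$ are bases of the same $\cR_0$-module $V_0$. This module is stable under $H_W$.

We may assume that $f=e^\l T_a$. Let $\mu$ be the dominant conjugate of $\l$. Then $[-\mu] f$ preserves $V_0$. By Lemma \ref{cone} (2), its image in $V_0/\mathfrak m^k V_0$ lies in the span of finitely many $\xi_u$, for every $k$. An endomorphism of a free module with this property has finitely many nonzero diagonal entries in any basis. Their sum is independent of the basis and satisfies the usual trace identity. This proves the first two assertions, and allows us to compute $\tr_K(f)$ in the basis $\xi_u$.

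Write $f=\sum_{w \in W} f_w$ with $f_w \in \ca w$. By the definition of $T_i$, each $f_w$ lies in $\ca \ch$. The term $f_1=R(f)$ multiplies $\xi_u$ by $\chi_K(u\i(R(f)))$. For $w \neq 1$, the coefficient of $\xi_u$ in $f_w \xi_u$ is killed by $1-\chi_K(e^\beta)$, for every $\beta=u\i \l'-(w u)\i \l'$ with $\l' \in Y$. Such $\beta$ lie in $Q$. As $\rho$ is regular, we can arrange that $\<\rho, \beta\> \neq 0$. Then $\chi_K(e^\beta) \neq 1$, so the coefficient is $0$. Replacing $u$ by $u\i$ gives the formula. \qed

\subsection{} For $j \in J-K$, the function $c_j$ of \S\ref{b} is well defined on $\G/Q_K$. For $f \in \ch^\circ$, let $\tr_K^+(f)$ be the sum of the coefficients of $\tr_K(f)$ at the classes $[\l] \in \G/Q_K$ with $c_j(\l)>0$ for all $j \in J-K$. The support of $\tr_K(f)$ is bounded above, so this sum is finite. Define
$$\La_b(f)=\sum_{K \subset J} (-1)^{|J-K|} \tr^+_K(f) \in \QQ((v\i)).$$

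For $u \in W$, let $D(u)=\{j \in J;\ u\i \a_j<0\}$. We call a pair $(u, \l) \in W \times \G$ {\it admissible} if $D(u)=\{j \in J;\ c_j(\l)>0\}$.

\begin{prop}\label{explicit}
(1) For $f \in \ch^\circ$,
$$\La_b(f)=\sum_{(u, \l) \text{ admissible}} (-1)^{|D(u)|} R_{u, \l}(f)\, v^{\<2 \rho, \l-\nu\>}.$$

(2) If $(u, \l)$ is admissible, then $u\i \l \le \nu$.

(3) We have $\La_b(T_i f)=\La_b(f T_i)$. If $e^\l f e^{-\l}$ also lies in $\ch^\circ$, then $\La_b(e^\l f e^{-\l})=\La_b(f)$.
\end{prop}

Proof. By \S\ref{R} (a) and Lemma \ref{cone} (2), only finitely many $u$ have $R_{u, \l}(f) \neq 0$ for some $\l \in \G$. On $\G$ we have $\<2 \rho_J, \l\>=\<2 \rho, \l-\nu\>$. Let $\delta_j$ be $1$ if $c_j(\l)>0$ and $0$ otherwise. By Lemma \ref{trace}, the term $(u, \l)$ occurs in $\La_b(f)$ with multiplicity
$$\sum_{K \subset J-D(u)}\ \prod_{j \in J-K} (-\delta_j)=\prod_{j \in D(u)} (-\delta_j) \prod_{j \in J-D(u)} (1-\delta_j).$$
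This proves (1). For an admissible pair, every term of $u\i(\l-\nu)=\sum_j c_j(\l) u\i \a_j^\vee$ is $\le 0$. So $u\i \l \le u\i \nu \le \nu$. Part (3) follows from Lemma \ref{trace} and from (1), since conjugation by $e^\l$ does not change $R(f)$. \qed

\section{Dimension and degree}

We may carry out the construction of Section 4 for $M$ in place of $G$. This gives a linear form $\La^M_b$ on $\ch_J$. It vanishes on all commutators, since the induced modules now have finite rank.

\begin{prop}\label{compact}
For $z \in \tW_J$, we have $\La^M_b(T^J_z)=F_z$.
\end{prop}

Proof. We may assume that $z=z_\co=z_1 z_2$ is as in Theorem \ref{reductive} (1), and that $z \in t^\G W_J$. Choose $k>0$ such that $z^k=z_2^k$ is a translation. Write it as $t^{y \zeta}$, where $\zeta$ is dominant for $J$, with stabilizer $W_K$ in $W_J$, and $y \in W_J \cap W^K$. The Newton point of $z$ is $\zeta/k$, and $\zeta/k \ge \nu$.

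Suppose first that $\zeta/k=\nu$. Then $z_2$ has length $0$, and $(T^J_z)^k e^{-k \nu}$ lies in a finite Hecke algebra. So it satisfies a monic polynomial over $\ZZ[h]$. Let $K' \subset J$. Extend the $c_j$ to linear forms on $Y$ lying in the span of $\Delta_J$; they vanish on $\nu$. The matrix of $T^J_z$ on the module induced from $\chi_{K'}$ has entries in $\ZZ[v^{\pm 1}][Y/Q_{K'}]$. Specialize $v$ to a nonzero complex number and $[\l]$ to $\exp(\sum_{j \in J-K'} \theta_j c_j(\l))$, with $\theta_j \in \mathbb C$.

As the $\theta_j$ vary, the eigenvalues of $T^J_z$ stay in a finite set, so its trace is constant. Hence $\tr_{K'}(T^J_z)$ involves only classes on which all $c_j$ with $j \in J-K'$ vanish. Thus $\tr^+_{K'}(T^J_z)=0$ for $K' \neq J$. For $K'=J$ we get $v^{\ell_J(z)}$, as required.

Suppose now that $\zeta/k \neq \nu$. We conjugate $T^J_z$ into $\ch_K$, as in \cite{HN2}. The element $z'=y\i z y$ commutes with $t^\zeta$, so it lies in $\tW_K$. Its translation part $\mu'$ has $W_K$-average $\zeta/k$. Comparing standard forms, we find for $m \gg 0$ that
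$$T^J_{z t^{m y \zeta}}=T_y T^K_{z'} e^{m \zeta} T_y\i, \qquad T^J_{t^{m y \zeta}}=T_y e^{m \zeta} T_y\i.$$
The lengths of $z$ and $t^{m y \zeta}=z_2^{m k}$ add. Hence $T^J_z=T_y T^K_{z'} T_y\i$.

If $\La^M_b(T^K_{z'}) \neq 0$, then by Proposition \ref{explicit} some element of $\mu'+Q_K$ is $\le \nu$. Averaging over $W_K$ preserves the order, so $\zeta/k \le \nu$. This is a contradiction, and so $\La^M_b(T^J_z)=0$. \qed

\

Now we prove the main result of this section.

\begin{thm}\label{dimdeg}
Let $\tw \in \tW^\circ$ and $b \in B(G)^\circ$. Then $\La_b(T_\tw)=\sum_{u, z} p_{u, z} F_z \ge 0$, and
$$\dim X_\tw(b)=\tfrac12\bigl(\ell(\tw)+\deg \La_b(T_\tw)\bigr)-\<\rho, \nu_b\>.$$
In particular, $X_\tw(b) \neq \emptyset$ if and only if $\La_b(T_\tw) \neq 0$.
\end{thm}

Proof. Let $K \subset J$. An element of $W^K$ is uniquely $u u'$, with $u \in W^J$ and $u' \in W_J \cap W^K$. The diagonal entry of $T_\tw$ at $T_{u u'} \otimes 1$ is that of $\sum_z p_{u, z} T^J_z$ at $T_{u'} \otimes 1$. Proposition \ref{compact} now gives the formula for $\La_b(T_\tw)$. All its terms are $\ge 0$, and by Lemma \ref{trace} only finitely many are nonzero.

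By Proposition \ref{levi} and the Lang-Weil estimates on the Schubert cells of $M$,
$$2 \dim X_\tw(b)=\max_{u, z} \bigl(2 \dim X^M_z(b)+\ell(\tw)-\ell_J(z)-\<2 \rho, \nu\>+\deg p_{u, z}\bigr).$$
By Theorem \ref{reductive} (2), this equals $\ell(\tw)-\<2 \rho, \nu\>+\max_{u, z} \deg(p_{u, z} F_z)$. \qed

\begin{cor}\label{mono}
If $f, f' \in \ch^\circ$ and $f \succeq f'$, then $\La_b(f) \ge \La_b(f')$.
\end{cor}

\section{The upper bound}

\begin{thm}\label{upper}
Let $\tw=x t^\mu y \in \tW^\circ$ and $b \in B(G)^\circ$. If $X_\tw(b) \neq \emptyset$, then
$$\k(b)=\k(\tw), \qquad \nu_b \le \mu, \qquad \supp(\mu-\nu_b) \subset \supp(\eta(\tw)),$$
and $\dim X_\tw(b) \le d_\tw(b)$.
\end{thm}

Proof. Let $a=y x$. By Proposition \ref{explicit} (3), \S\ref{pos} (a) and Corollary \ref{mono},
$$\La_b(T_a e^\mu)=\La_b(T_{y\i} T_a e^\mu \bar T_y) \ge \La_b(T_\tw)>0.$$
By Theorem \ref{dimdeg}, the dimension bound will follow from $\deg \La_b(T_a e^\mu) \le \ell(a)-\defect(b)$.

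Form the coefficients $p_{u, z}$ for the element $a t^\mu$, and take any $(u, z)$ with $p_{u, z} F_z \neq 0$. Write $z=x' t^{\mu'} y'$ in standard form relative to $J$. Then $\l=(y')\i \mu'$ lies in $\G$.

We expand in the basis $\{T_w e^{\l'}\}$. By \S\ref{levialg} (b), applied to $M$ with $K=\emptyset$, every element of the standard basis of $\ch_J$ has coefficients $\ge 0$. The coefficient of $T_{y'} e^\l$ in $T^J_{t^{\mu'} y'}=e^{\mu'} \bar T_{y'}$ is $1$. Put $w=u (x'*y')$. By \S\ref{pos} (a), the coefficient of $T_w e^\l$ in $T_a e^\mu T_u$ is therefore at least
$$p_{u, z}\, h^{\ell(x')+\ell(y')-\ell(x'*y')}.$$
In particular $\l \in C(\mu)$. Hence $\k(b)=\k(\tw)$, and averaging over $W_J$ gives $\nu \le \mu$.

By \S\ref{BL} (a), giving $h^k T_w e^{\l'}$ the weight $k+\ell(w)$ defines an algebra filtration of $\ch$. So the coefficient above has degree at most $\ell(a)+\ell(u)-\ell(w)$. It follows that
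$$\deg p_{u, z}+\ell(x')+\ell(y') \le \ell(a).$$
Theorem \ref{reductive} (3) now gives $\deg(p_{u, z} F_z) \le \ell(a)-\defect(b)$, as required.

Finally, $\La_b(T_a e^\mu) \neq 0$. By Proposition \ref{explicit} and \S\ref{R} (a), some element of $\mu+Q_{\supp(a)}$ is $\le \nu$. Together with $\nu \le \mu$, this gives $\supp(\mu-\nu) \subset \supp(a)$. \qed

\section{The lower bound}

\subsection{} In this subsection $\mu \in Y^\circ$ is dominant, with $\mu \in \k(b)$ and $\nu \le \mu$. Write
$$\mu-\nu=\sum_{i \in K} r_i \a_i^\vee \qquad \text{with all } r_i>0.$$
Then $r_i \in \ZZ$ for $i \in K-J$. For $y \in W$, let $K'(y)$ be the set of $i \in J_\mu-\supp(y)$ that are not joined to $\supp(y)$ in the Dynkin diagram. For such $i$, the element $T_i$ commutes with $e^\mu \bar T_y$.

We begin with elements of Coxeter type. For reductive groups their Newton strata are described in \cite{HNY}, by another method. The computation below is related to the weight formula of Kass and of Dhillon and Khare \cite{DK}.

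\begin{lem}\label{cox}
Let $y$ be a Coxeter element of $W_K$, and let $x \in W_{K'(y)}$. Then
$$\La_b(T_x e^\mu \bar T_y)=v^{\ell(x)+|K \cap J|-\defect(b)}\, h^{|K-J|}.$$
\end{lem}

Proof. Put $f=T_x e^\mu \bar T_y$ and $K'=K'(y)$. For $i \in K'$ we have $\<\a_i, \nu\>=0$, so $K' \subset J$. The letters of $y$ are distinct and do not lie in $K'$. Hence
$$R(f)=R(T_x)\, e^\mu \prod_{i \in K} \frac{h e^{-\a_i^\vee}}{1-e^{-\a_i^\vee}}.$$
Let $(u, \l)$ be admissible with $R_{u, \l}(f) \neq 0$. By \S\ref{R},
$$u\i \l=\mu-\sum_{i \in K} m_i \a_i^\vee-\beta,$$
where $\beta \in Q_{K'}$ satisfies $u \beta \ge 0$, and $m_i \ge 1$ if $u \a_i>0$, while $m_i \le 0$ if $u \a_i<0$.

Since $u\i \l \le \nu$, we have $m_i \ge r_i>0$. So $u \a_i>0$ for all $i \in K$. Therefore
$$\l=u \nu-\sum_{i \in K} (m_i-r_i) u \a_i^\vee-u \beta \le u \nu \le \nu.$$
As $\nu-\l$ is supported on $J$, so is $\nu-u \nu$. Thus $u \in W_J$ by \S\ref{roots}. All $c_j(\l)$ are $\le 0$, so $D(u)=\emptyset$. Hence $u=1$.

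The admissible pairs $(1, \l)$ are those with $\l \in \G$ and $\l \le \nu$. This means that $m_i=r_i$ for $i \in K-J$ and $m_i \ge \lceil r_i \rceil$ for $i \in K \cap J$, with no further condition on $\beta$. The sum over $\beta$ is $\chi_{K'}(R(T_x))$. By the proof of Lemma \ref{trace}, this is the diagonal entry of $T_x$ at $1 \otimes 1$, namely $v^{\ell(x)}$. We obtain
$$\La_b(f)=v^{\ell(x)} h^{|K|} \prod_{i \in K \cap J} \frac{v^{-2(\lceil r_i \rceil-r_i)}}{1-v^{-2}}.$$
Now apply \S\ref{b} (a) to $\mu-\sum_{i \in K-J} r_i \a_i^\vee \in \G$. \qed

\begin{prop}\label{dominant}
If $a \in W$ and $K \subset \supp(a)$, then $\deg \La_b(T_a e^\mu) \ge \ell(a)-\defect(b)$.
\end{prop}

Proof. We first show that

(a) no connected component $K_1$ of $K$ lies in $J_\mu$.

Otherwise $K_1$ is spherical and $\<\rho_{K_1}, \nu\>=-\sum_{i \in K_1} r_i<0$. But $\nu$ is dominant.

We prove the following by induction on $\ell(x)$. The proposition is the case $(x, y)=(a, 1)$.

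(b) Let $y \in {}^{J_\mu} W$ be a product of distinct simple reflections in $K$. Let $x \in W$ satisfy $\supp(x) \cap K=K-\supp(y)$. Then
$$\deg \La_b(T_{x t^\mu y}) \ge \ell(x)+\ell(y)-\defect(b).$$

Put $K'=K'(y)$. If $x \in W_{K'}$, then $K-\supp(y)$ is a union of components of $K$ contained in $J_\mu$. It is empty by (a), and Lemma \ref{cox} applies.

Otherwise there is a length additive factorization $x=x_1 s_i x_2$ with $x_1 \in W_{K'}$ and $i \notin K'$. Since $i \notin \supp(y)$, we have $y s_i>y$. We claim that $y s_i \in {}^{J_\mu} W$. If not, then $y s_i=s_j y$ for some $j \in J_\mu$. Comparing supports gives $j=i$. The letters of $y s_i$ are distinct, so $s_i$ commutes with every letter of $y$. Then $i \in K'$, a contradiction.

Let $x'=x_2*x_1$. Then $\ell(x')<\ell(x)$ and $\supp(x)=\supp(x') \cup \{i\}$. Move $T_{x_1}$ to the right end, commute it past $e^\mu \bar T_y$, and then move $T_i$ to the right end. Since $\bar T_y T_i=\bar T_{y s_i}+h \bar T_y$, we get
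\begin{align*}
\La_b(T_{x t^\mu y}) &=\La_b(T_{x_2} T_{x_1} e^\mu \bar T_y T_i) \\
&\ge h^{\ell(x)-1-\ell(x')} \bigl(\La_b(T_{x' t^\mu y s_i})+h \La_b(T_{x' t^\mu y})\bigr).
\end{align*}
Both terms are $\ge 0$. If $i \in K-\supp(x')$, apply the induction hypothesis to $(x', y s_i)$. Otherwise apply it to $(x', y)$. This proves (b). \qed

\subsection{} We now pass to shrunken elements.

\begin{prop}\label{shrunken}
Let $\tw=x t^\mu y$ be shrunken, and let $\eta=\eta(\tw)$. Then $\mu^\flat \in Y^\circ$, and there exists $a \in W$ with $\supp(a)=\supp(\eta)$ such that
$$\La_b(T_\tw) \ge h^{\ell(\eta)-\ell(a)} \La_b(T_a e^{\mu^\flat}).$$
\end{prop}

Proof. Let $\mu_1=\mu-\varrho$ and $J'=J_{\mu_1}$. Write $\eta=\eta_1 \eta_2$ with $\eta_1 \in W^{J'}$ and $\eta_2 \in W_{J'}$. The coweight
$$\l=\mu_1+\eta_1\i \varrho=\eta_2(\mu_1+\eta\i \varrho)$$
is conjugate to $\mu^\flat$. It lies in $Y^\circ$ by Lemma \ref{cone} (1).

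Let $y_1$ be the shortest element with $\l=y_1 \mu^\flat$. If $\a>0$ and $y_1\i \a<0$, then $\<\a, \l\><0$. So $\<\eta_1 \a, \varrho\><0$, and hence $\eta_1 \a<0$. It follows that $y_1 \in {}^{J'} W$ and $\ell(\eta_1 y_1)=\ell(\eta_1)-\ell(y_1)$. The factorization $\eta=(\eta_1 y_1) \cdot y_1\i \cdot \eta_2$ is therefore length additive.

Put $x_1=x \eta_2\i$. As $\tw$ is shrunken, $x$ is the longest element of $x W_{J'}$. So $T_x=T_{x_1} T_{\eta_2}$, and
$$T_\tw=T_{x_1} e^{\mu_1} T_{\eta_2} T_{t^\varrho y}.$$
By Lemma \ref{cone} (1), both $e^{\mu_1} H_W e^\varrho$ and $e^\varrho H_W e^{\mu_1}$ lie in $\ch^\circ$. By Proposition \ref{explicit} (3), we may thus move $T_{x_1}$ and $e^{\mu_1}$ to the right end, and then conjugate by $T_{y_1\i}$. This gives
$$\La_b(T_\tw)=\La_b\bigl(T_{y_1\i \eta_2}\, T_{t^\varrho y}\, T_{x_1 t^{\mu_1} y_1}\bigr).$$

In $\tW$ we have $t^\varrho y \cdot x_1 t^{\mu_1} y_1=\eta_1 t^\l y_1=\eta_1 y_1 t^{\mu^\flat}$. Let $a=(y_1\i \eta_2)*(\eta_1 y_1)$. It has the same support as $\eta$, and \S\ref{pos} (a) gives
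$$T_{y_1\i \eta_2} T_{t^\varrho y} T_{x_1 t^{\mu_1} y_1} \succeq T_{y_1\i \eta_2} T_{\eta_1 y_1} e^{\mu^\flat} \succeq h^{\ell(\eta)-\ell(a)} T_a e^{\mu^\flat}.$$
Now apply Corollary \ref{mono}. \qed

\section{The GHKR formula for Kac-Moody groups}

\begin{thm}\label{main}
Let $\tw=x t^\mu y \in \tW^\circ$, and assume that $\tw$ is shrunken or that $y=1$. Let $b \in B(G)^\circ$ with $\nu_b \le \mu^\flat$. Then $X_\tw(b) \neq \emptyset$ if and only if
$$\k(b)=\k(\tw) \quad \text{and} \quad \supp(\mu-\nu_b) \subset \supp(\eta(\tw)).$$
In this case, $\dim X_\tw(b)=d_\tw(b)$.
\end{thm}

Proof. Theorem \ref{upper} gives the necessity of the conditions and the upper bound. Assume that the conditions hold. By Theorem \ref{dimdeg}, it remains to prove that
$$\deg \La_b(T_\tw) \ge \ell(\eta(\tw))-\defect(b).$$

If $y=1$, then $\mu^\flat=\mu$ and this is Proposition \ref{dominant}. If $\tw$ is shrunken, take $a$ as in Proposition \ref{shrunken}. Since $\nu \le \mu^\flat \le \mu$, we have $\supp(\mu^\flat-\nu) \subset \supp(a)$. Proposition \ref{dominant}, applied to $\mu^\flat$, gives
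$$\deg \La_b(T_\tw) \ge \bigl(\ell(\eta(\tw))-\ell(a)\bigr)+\bigl(\ell(a)-\defect(b)\bigr),$$
as required. \qed

\begin{rmk}
Let $G$ be simple of finite type, $\tw$ shrunken, and $b$ basic with $\k(b)=\k(\tw)$. Then $\nu_b \le \mu^\flat$. If $\mu$ is not central, then $\supp(\mu-\nu_b)=\bS$. If $\mu$ is central, then $\eta(\tw)$ is the longest element of $W$. In both cases the criterion becomes $\supp(\eta(\tw))=\bS$, and we recover \cite[Corollary 12.2]{He1}.
\end{rmk}

\begin{cor}
Assume that the Cartan matrix is indecomposable of affine type, and let $\tw=x t^\mu y$ be shrunken. There are infinitely many $b \in B(G)^\circ$ with $\k(b)=\k(\tw)$ and $\nu_b \le \mu$. For all but finitely many of them, $X_\tw(b) \neq \emptyset$ if and only if $\supp(\eta(\tw))=\bS$, and then $\dim X_\tw(b)=d_\tw(b)$.
\end{cor}

Proof. Let $\gamma \in Q$ be a $W$-invariant element with all coefficients positive. The dominant points of $\mu+Q_\QQ$ form a bounded set modulo $\QQ \gamma$. Newton points have bounded denominators, and $b$ is determined by $\nu_b$ and $\k(b)$. So the elements in question correspond to the terms of finitely many infinite progressions $\nu_0-m \gamma$, $m \in \NN$. One of these contains $\mu$. For $m \gg 0$ we have $\nu_0-m \gamma \le \mu^\flat$ and $\supp(\mu-\nu_0+m \gamma)=\bS$. Now apply Theorem \ref{main}. \qed

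\end{document}
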